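# Unconditional error bounds for the mixed-precision Jacobi algorithm, and exponential growth in the cyclic Jacobi method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higham, Tisseur, Webb and Zhou bound the relative eigenvalue error of a three-precision Jacobi algorithm by the working precision $u$ times the scaled condition number of the preconditioned matrix. Their theorem requires a positive definite $A$ with $u\kappa_2(A)\ll1$. It also rests on the Demmel–Veselić hypothesis that the scaled condition number does not grow during the iteration.

We remove all three restrictions. For every symmetric matrix and every pivot order, the error in $\lambda_k$ is at most $u|\lambda_k|+(uu_\ell+u_h)\|A\|_2$, up to polynomial factors, where $u_\ell$ and $u_h$ are the low and high precisions. The term $uu_\ell$ is sharp. For semidefinite matrices we strengthen the original scaled bound, and we show that a different low-precision preconditioner replaces $uu_\ell$ by $u(u+u_\ell^2)$. Finally, we show that the Demmel–Veselić hypothesis is false in the worst case: one row-cyclic sweep can raise the scaled condition number from a constant to a quantity exponential in the dimension.

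## 1. Setting and previous results

Let $A\in\mathbb R^{n\times n}$ be symmetric, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Write $\operatorname{off}(X)=\|X-\operatorname{diag}X\|_F$. For positive definite $H$ put
$$H_S=(\operatorname{diag}H)^{-1/2}H(\operatorname{diag}H)^{-1/2},\qquad \kappa^S(H)=\kappa_2(H_S).$$
Note that $1\le\|H_S\|_2\le n$.

We use precisions $u_h\le u\le u_\ell$, with $nu\le1/2$, and the standard rounding model. Each arithmetic operation or square root has relative error at most the unit roundoff, and there is no overflow or underflow.

### The algorithm

The algorithm of [1] takes a nearly orthogonal preconditioner $Q$. It computes $\widetilde A=Q^TAQ$ in precision $u_h$ and rounds the upper triangle to precision $u$, giving a symmetric matrix $B_0$. It then applies Jacobi steps in precision $u$, giving $B_1,\dots,B_M$.

A step with pivot $(p,q)$ does nothing if $b_{pq}=0$. Otherwise it computes, as in [2, Alg. 3.1],
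$$\zeta=\frac{b_{qq}-b_{pp}}{2b_{pq}},\qquad t=\frac{\operatorname{sign}\zeta}{|\zeta|+\sqrt{1+\zeta^2}},\qquad c=\frac1{\sqrt{1+t^2}},\qquad s=ct,$$
with $\operatorname{sign}0=1$, and sets
$$b'_{pp}=b_{pp}-tb_{pq},\qquad b'_{qq}=b_{qq}+tb_{pq},\qquad b'_{pq}=0,$$
$$b'_{rp}=cb_{rp}-sb_{rq},\qquad b'_{rq}=sb_{rp}+cb_{rq}\qquad(r\ne p,q).$$
In exact arithmetic this is $B\mapsto J^TBJ$ for a plane rotation $J$, and it lowers $\operatorname{off}(B)^2$ by $2b_{pq}^2$.

The iteration stops when $|b_{ij}|\le\mathrm{tol}\,|b_{ii}b_{jj}|^{1/2}$ for all $i\ne j$. The outputs $\widehat\lambda_1\ge\dots\ge\widehat\lambda_n$ are the sorted diagonal entries of $B_M$.

Put $\gamma_h=nu_h/(1-nu_h)$ and
$$\eta=\|Q^TQ-I\|_2,\qquad \varepsilon_0=\eta+n\,\mathrm{tol}+(M+n)u,\qquad \rho=4\gamma_h\big\||Q|^T|A||Q|\big\|_F.$$
We assume $\eta<1$, so that $\rho\le8n\gamma_h\|A\|_F$.

The letter $C$ denotes absolute constants. A quantity is *small* if it is below a suitable absolute constant. The symbol $\lesssim$ hides polynomial factors in $n$ and $M$, and presumes $\eta,\mathrm{tol}\lesssim u$. We use it only in discussion.

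### Previous results

The main theorem of Higham, Tisseur, Webb and Zhou [1] assumes that $A$ is positive definite and that

- (A1) $10n^{3/2}u\,\kappa_2(A)<1-\eta$,
- (A2) $16n^{1/2}\gamma_h\,\kappa_2(A)<(1-\eta)u$,
- (A3) $14nu\,\kappa^S(\widetilde A)<1$.

It states that, for a quadratic polynomial $p$,
$$|\widehat\lambda_k-\lambda_k|/\lambda_k\le p(n)\,u\,\kappa^S(\widetilde A)+\eta,\tag{1}$$
provided both terms on the right are below 1. The preconditioners constructed in [1, §3] satisfy, for every symmetric $A$,
$$\eta\lesssim u,\qquad\operatorname{off}(\widetilde A)\lesssim u_\ell\|A\|_2.\tag{2}$$
From this, [1] deduces a relative error $\lesssim u$ when $\kappa_2(A)$ is sufficiently far below $1/u_\ell$.

The proof of (1) quotes the Demmel–Veselić bound [2] in terms of the starting matrix. What [2] proves involves the largest scaled condition number of all the iterates. Thus (1) is established only with the additional growth factor
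$$g=\max\Big\{1,\ \max_j\kappa^S(B_j)/\kappa^S(\widetilde A)\Big\}.$$
Zhou, Tisseur and Webb have since extended the theory to singular values [3] and to eigenvectors and singular vectors [4]. The main theorem of [3] keeps the analogue of (A1) and makes bounded growth an explicit assumption.

Whether this growth is always modest is a question going back to [2], where the proved upper bounds are exponential. Mascarenhas [5] found matrices and orderings with growth linear in $n$. Detherage and Shah [6] proved a polynomial upper bound for uniformly random pivots. A different algorithm, one-sided Jacobi applied to a Cholesky factor, avoids the growth factor [7, 8].

## 2. New results

**Theorem 1.** *Let $A$ be any real symmetric matrix, and let $\varepsilon_0$ be small. For every pivot order and every $k$,*
$$|\widehat\lambda_k-\lambda_k|\le C\varepsilon_0\big(|\lambda_k|+\operatorname{off}(\widetilde A)\big)+C\rho.$$

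The matrix may be indefinite or singular. None of (A1)–(A3) is needed, and there is no growth factor. With the preconditioners of [1], the theorem gives
$$|\widehat\lambda_k-\lambda_k|\lesssim u|\lambda_k|+(uu_\ell+u_h)\|A\|_2.$$
Section 4 shows that the term $uu_\ell\|A\|_2$ is attained in IEEE arithmetic.

For strongly graded matrices, a bound in terms of scaled condition numbers can be smaller than that of Theorem 1. The next theorem strengthens (1) in that form as well.

**Theorem 2.** *Let $A\succeq0$ and $\sigma>0$. Put $\widetilde H=\widetilde A+\sigma I$ and $H_j=B_j+\sigma I$. For $K\ge1$ put*
$$\varepsilon=\eta+n\,\mathrm{tol}+(M+n)uK+\rho/\sigma.$$
*If $\varepsilon$ is small, then*
$$|\widehat\lambda_k-\lambda_k|\le C\varepsilon(\lambda_k+\sigma)\qquad\text{for all }k\tag{3}$$
*in each of the following cases.*

*(a) The pivot order is arbitrary, and $\widetilde H,H_0,\dots,H_{M-1}$ are positive definite with $\kappa^S\le K$.*

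*(b) The pivot order is arbitrary, $\operatorname{off}(\widetilde H_S)\le1/2$, $K=30$, and $n\varepsilon$ is small.*

*(c) The pivots are independent and uniformly random, $M$ is fixed in advance, and $K=2n^2\kappa^S(\widetilde H)/\delta$ with $0<\delta<1$. In this case, with probability at least $1-\delta$, (3) holds if the run stops within $M$ steps.*

The shift $\sigma$ appears only in the analysis. To compare with (1), let $A\succ0$ and take $\sigma=\lambda_k$. Then (3) bounds the relative error in $\lambda_k$ by $C\varepsilon$, and (A2) gives $\rho/\sigma\le nu$.

A positive shift never increases $\kappa^S$. Indeed, if $a\le1\le b$, the inequalities $a\operatorname{diag}H\preceq H\preceq b\operatorname{diag}H$ remain true when $H$ is replaced by $H+\sigma I$.

So, up to absolute constants, (a) contains what is proved in [1]. It drops (A1), and it gives each eigenvalue its own, smaller, condition number. Parts (b) and (c) need no information about the iterates.

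### A better preconditioner

For $A\succeq0$, construct $Q$ as follows.

1. In precision $u$, compute a Cholesky factor $R$ of $A+\tau I$. Here $\tau$ is a polynomial multiple of $u\|A\|_F$ large enough to guarantee completion.
2. In precision $u_\ell$, compute the right singular vectors of $R$ by a backward stable method.
3. Orthogonalize them in precision $u$, as in [1, §3.1], to obtain $Q$.

Steps 2 and 3 are the low-precision SVD preconditioner of [3, 9]. Passing to a Cholesky factor is an idea of Veselić and Hari [7]. Here $R$ serves only to find $Q$, and the algorithm is still applied to $A$ itself.

The standard error bounds for these steps are in [10, Ch. 10], [11, §4.9] and [1, §3.3]. They give a polynomial $p=p(n)$ such that, if $pu_\ell\le1$, then $\eta\le pu$ and
$$\|R^TR-A\|_F\le pu\|A\|_2,\qquad\|U^TRQ-\Sigma\|_F\le pu_\ell\|A\|_2^{1/2}\tag{4}$$
for some orthogonal $U$ and diagonal $\Sigma$.

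**Theorem 3.** *Let $A\succeq0$, let (4) hold, and let $n\varepsilon_0$ be small. For every pivot order and every $k$,*
$$|\widehat\lambda_k-\lambda_k|\le C\varepsilon_0\Big(\lambda_k+(pu+p^2u_\ell^2)\|A\|_2\Big)+C\rho.$$

Single, double and quadruple precision satisfy $u_\ell^2=32u$ and $u_h<u^2$. The error is then $\lesssim u\lambda_k+u^2\|A\|_2$. This matches the guarantee obtained by running a backward stable eigensolver entirely in precision $u^2$ and rounding its output. Here only two matrix products use high precision.

The table compares the a priori relative error bounds, up to polynomial factors, with $u_h\le u^2$ and $\kappa=\kappa_2(A)$.

| Result | Matrices | Bound |
|---|---|---|
| [1] | positive definite, $\kappa\ll1/u_\ell$ | $u$ |
| [1] | positive definite, $\kappa\ll1/u$ | $u\kappa$ |
| Theorem 1 (same algorithm) | all nonsingular symmetric | $u(1+u_\ell\kappa)$ |
| Theorem 3 | all positive definite | $u\big(1+(u+u_\ell^2)\kappa\big)$ |

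### Exponential growth

The row-cyclic order is $(1,2),\dots,(1,n),(2,3),\dots,(n-1,n)$, repeated.

**Theorem 4.** *For each $m\ge1$ and $n=3m+1$ there is a positive definite matrix $A$, with dyadic rational entries and $\kappa^S(A)<10^7$, that has the following properties.*

*(a) In exact arithmetic, the first row-cyclic sweep on $A$ produces an iterate with $\kappa^S>1.1^m/12$.*

*(b) For all sufficiently small $u$ and $\mathrm{tol}$, the standard model admits a row-cyclic run with $Q=I$ and a single nonzero rounding error in which*
$$\max_k\frac{|\widehat\lambda_k-\lambda_k|}{\lambda_k}\ge\frac{1.1^m}{24n}\,u.$$

Part (a) answers the Demmel–Veselić growth question negatively for the standard ordering.

For fixed $A$, conditions (A1)–(A3) hold once $u$ and $u_h/u$ are small enough. So part (b) shows that, in the standard model, (1) without the factor $g$ fails for row-cyclic Jacobi, whatever the polynomial $p$. An unconditional theorem must change the form of the bound, as Theorems 1 and 3 do, or the pivot order, as Theorem 2(c) does.

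## 3. Rounding errors

We use two classical facts about symmetric matrices $X$ and $F$.

- **Weyl:** $|\lambda_k(X+F)-\lambda_k(X)|\le\|F\|_2$.
- **Ostrowski** [12]: if $S$ is nonsingular, then $|\lambda_k(S^TXS)-\lambda_k(X)|\le\|S^TS-I\|_2\,|\lambda_k(X)|$.

**Lemma 5.** *If $\varepsilon_0$ is small, then:*

1. $|\lambda_k(\widetilde A)-\lambda_k|\le\eta|\lambda_k|$.
2. $B_0=\widetilde A+E_1+E_2$, *where $E_1,E_2$ are symmetric, $|E_1|\le u|\widetilde A|$ entrywise, and $\|E_2\|_F\le\rho$.*
3. $|\widehat\lambda_k-\lambda_k(B_M)|\le2n\,\mathrm{tol}\,|\lambda_k(B_M)|$.

*Proof.* Part 1 is Ostrowski's theorem.

For part 2 we argue as in [1]. The high-precision product is $\widetilde A+F$ with $|F|\le(2\gamma_h+\gamma_h^2)|Q|^T|A||Q|$ [10, §3.5]. Rounding multiplies entry $(i,j)$ by $1+\delta_{ij}$, where $|\delta_{ij}|\le u$. For $i\le j$ take $(E_1)_{ij}=\delta_{ij}\widetilde a_{ij}$ and $(E_2)_{ij}=(1+\delta_{ij})f_{ij}$.

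For part 3 (compare [13]), let $D=\operatorname{diag}B_M$ and $\theta=n\,\mathrm{tol}\le1/2$. The stopping test and Cauchy–Schwarz give
$$D-\theta|D|\preceq B_M\preceq D+\theta|D|.$$
The maps $x\mapsto x\pm\theta|x|$ are increasing, so $|\lambda_k(B_M)-\widehat\lambda_k|\le\theta|\widehat\lambda_k|$. This also gives $|\widehat\lambda_k|\le2|\lambda_k(B_M)|$. ∎

**Lemma 6.** *Let $J,t,s$ be the exact quantities for a Jacobi step on $B$. The computed result is $J^TBJ+\Delta$, where $\Delta$ is symmetric, vanishes outside rows and columns $p,q$, and has $\Delta_{pq}=0$. Moreover,*
$$|\Delta_{ii}|\le u\,|(J^TBJ)_{ii}|+Cu|tb_{pq}|\qquad(i=p,q),$$
$$|\Delta_{rp}|\le Cu\big(|b_{rp}|+|sb_{rq}|\big),\qquad|\Delta_{rq}|\le Cu\big(|sb_{rp}|+|b_{rq}|\big)\qquad(r\ne p,q).$$

*Proof.* The only subtraction in $\zeta$ is between stored numbers. So the computed $\zeta$ has the correct sign and relative error at most $Cu$. The formulas for $t,c,s$ involve no cancellation, so these also have relative error at most $Cu$.

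Each new diagonal entry therefore has the form $\big(b_{ii}\pm tb_{pq}(1+\delta_1)\big)(1+\delta_2)$, with $|\delta_1|\le Cu$ and $|\delta_2|\le u$. Each new off-diagonal entry is the sum of its two exact terms, each perturbed by a relative amount at most $Cu$. ∎

## 4. Proof of Theorem 1

Rounding a diagonal entry is nearly a congruence, and all the other errors of a step are proportional to the off-diagonal norm. The next lemma makes this precise. Fix $k$ and put
$$w(X)=|\lambda_k(X)|+\operatorname{off}(X).$$

**Lemma 7.** *Let $X,F$ be symmetric, let $\Theta$ be diagonal with $\|\Theta\|_2\le u$, and let $Y=X+\Theta\operatorname{diag}X+F$. Then*
$$|\lambda_k(Y)-\lambda_k(X)|\le u\,w(X)+\|F\|_F,\qquad w(Y)\le(1+u)w(X)+2\|F\|_F.$$

*Proof.* Let $S=(I+\Theta)^{1/2}$ and $N=X-\operatorname{diag}X$. Then
$$Y=SXS+(N-SNS)+F.$$
Since $|1-s_{ii}s_{jj}|\le u$, we have $\|N-SNS\|_F\le u\operatorname{off}(X)$. The theorems of Ostrowski and Weyl give the first inequality. The second follows because $\operatorname{off}(Y)\le\operatorname{off}(X)+\|F\|_F$. ∎

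*Proof of Theorem 1.* By Lemma 5(2), Lemma 7 applies to $X=\widetilde A$ and $Y=B_0$, with $\|F\|_F\le u\operatorname{off}(\widetilde A)+\rho$. Hence
$$|\lambda_k(B_0)-\lambda_k(\widetilde A)|\le2u\,w(\widetilde A)+\rho,\qquad w(B_0)\le(1+3u)w(\widetilde A)+2\rho.$$

By Lemma 6 and $|s|\le|t|\le1$, Lemma 7 also applies to $X=J_j^TB_jJ_j$ and $Y=B_{j+1}$, with $\|F\|_F\le Cu\operatorname{off}(B_j)$. An exact step preserves the eigenvalues and does not increase the off-diagonal norm, so $w(X)\le w(B_j)$. Therefore
$$|\lambda_k(B_{j+1})-\lambda_k(B_j)|\le Cu\,w(B_j),\qquad w(B_{j+1})\le(1+Cu)w(B_j).$$
Since $Mu$ is small, $w(B_j)\le2w(B_0)$ for all $j\le M$. Summing over $j$ gives
$$|\lambda_k(B_M)-\lambda_k(\widetilde A)|\le C(M+1)u\,w(\widetilde A)+C\rho.$$
Parts 1 and 3 of Lemma 5 complete the proof. ∎

**Sharpness.** Use binary round-to-nearest arithmetic, so that floating-point numbers in $[1,2)$ have spacing $2u$. Let $\omega\le1/4$ be a power of two, and let $a\in[3/2,7/4]$ be a floating-point number. Take $Q=I$ and
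$$A=[1]\oplus\omega\begin{bmatrix}a+2u&3/2\\3/2&a\end{bmatrix}.$$
Then $\|A\|_2=1$ and $\lambda_3=\omega\big(a+u-\sqrt{9/4+u^2}\big)>0$. This eigenvalue is within $\omega u^2/3$ of $\omega(a-3/2+u)$, which is an odd multiple of $u\omega$.

The algorithm performs one rotation, with $|t|=1+O(u)$. So $\widehat\lambda_3$ is the exact difference of two floating-point numbers in $[\omega,2\omega)$, and is an even multiple of $u\omega$. Hence
$$|\widehat\lambda_3-\lambda_3|\ge u\omega/2\ge u\operatorname{off}(\widetilde A)/5.$$
With $\omega=u_\ell$, property (2) holds and the relative error is at least $uu_\ell\kappa_2(A)/2$. As $a$ varies, $\kappa_2(A)$ ranges from about $4/u_\ell$ to about $1/(uu_\ell)$.

## 5. Proof of Theorem 2

The next lemma is a shifted version of the one-step analysis in [2]. It uses the fact that $B$ and $B+\sigma I$ determine the same rotation.

**Lemma 8.** *Suppose $H=B+\sigma I\succeq(\sigma/2)I$. Then the error in Lemma 6 satisfies*
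$$\pm\Delta\preceq Cu\,\kappa^S(H)\,J^THJ.$$

*Proof.* Let $d_i=h_{ii}^{1/2}$, $D=\operatorname{diag}(d_i)$ and $G=H_S$. Let $\mu_1\ge\mu_2>0$ be the eigenvalues of the pivot block of $H$. Both $h_{pp}$ and $h_{qq}$ are convex combinations of $\mu_1$ and $\mu_2$, with weights $c^2\ge s^2$ in some order. So both lie in $[s^2\mu_1,\mu_1]$, and
$$|s|d_p\le d_q,\qquad|s|d_q\le d_p.\tag{5}$$
It follows that $|tb_{pq}|\le\sqrt2|s|d_pd_q\le\sqrt2\min(d_p^2,d_q^2)$. Also, $h_{ii}\ge\sigma/2$ gives $|b_{ii}|\le d_i^2$. Lemma 6 and (5) now yield, for $i=p,q$ and $r\ne p,q$,
$$|\Delta_{ii}|\le Cu\,d_i^2,\qquad|\Delta_{ri}|\le Cu\,d_rd_i\big(|g_{rp}|+|g_{rq}|\big).$$
Each column of $G$ has norm at most $\|G\|_2$. Hence $\|D^{-1}\Delta D^{-1}\|_F\le Cu\|G\|_2$.

By (5), the entries of the nontrivial $2\times2$ block of $DJ^TD^{-1}$ have modulus at most 1. So $\|DJ^TD^{-1}\|_2\le2$. For every $x$,
$$|x^T\Delta x|\le Cu\|G\|_2\|Dx\|^2\le4Cu\|G\|_2\|DJx\|^2\le4Cu\,\kappa_2(G)\,x^TJ^THJx.\qquad∎$$

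*Proof of Theorem 2.* Write $Y\approx_\alpha X$ if $e^{-\alpha}X\preceq Y\preceq e^\alpha X$.

In all three cases $\kappa^S(\widetilde H)\le K$. In case (b) this holds because the eigenvalues of $\widetilde H_S$ lie in $[1/2,3/2]$. Since $\widetilde A\succeq0$, Lemma 5(2) gives
$$\pm E_1\preceq nu\operatorname{diag}\widetilde H\preceq nuK\widetilde H,\qquad\pm E_2\preceq(\rho/\sigma)\widetilde H.$$
Thus $H_0\approx_{\alpha_0}\widetilde H$ with $\alpha_0=2(nuK+\rho/\sigma)$.

Let $\alpha=2CuK$, with the constant $C$ of Lemma 8, and let $\beta=\alpha_0+M\alpha$. Then $\beta$ is at most a constant multiple of $\varepsilon$, so we may assume $\beta\le1/4$. We claim that, for $j<M$,
$$\kappa^S(H_0),\dots,\kappa^S(H_j)\le K\quad\Longrightarrow\quad H_{j+1}\approx_\alpha J_j^TH_jJ_j.\tag{6}$$
Indeed, by induction the earlier steps give $H_j\succeq e^{-\beta}\sigma I\succeq(\sigma/2)I$, so Lemma 8 applies.

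**(a)** By (6),
$$|\lambda_k(B_M)-\lambda_k(\widetilde A)|\le(e^\beta-1)\big(\lambda_k(\widetilde A)+\sigma\big).$$
Parts 1 and 3 of Lemma 5 give (3).

**(b)** We apply the Hadamard measure used in [2, §6] to the shifted matrices. If $\mu_1,\dots,\mu_n$ are the eigenvalues of $H_S$, put
$$\Psi(H)=\sum_i\log h_{ii}-\log\det H=\sum_i(\mu_i-1-\log\mu_i).$$
This function has three properties.

- An exact step replaces $h_{pp}h_{qq}$ by $h_{pp}h_{qq}-h_{pq}^2$, so it does not increase $\Psi$.
- If $Y\approx_\alpha X$, then $\Psi(Y)\le\Psi(X)+2n\alpha$.
- If $\Psi(H)\le1$, then $\kappa^S(H)<30$. Indeed, every term of the last sum is nonnegative, which forces $\mu_i\in[e^{-2},4]$.

Since $x-\log(1+x)\le x^2$ for $|x|\le1/2$, we have $\Psi(\widetilde H)\le\operatorname{off}(\widetilde H_S)^2\le1/4$. As $n\varepsilon$ is small, induction with (6) gives $\Psi(H_j)\le1/4+2n\beta\le1$ for all $j\le M$. So (a) applies with $K=30$.

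**(c)** We apply the potential of Detherage and Shah [6] to the shifted matrices. Put
$$\Phi(H)=\operatorname{tr}H_S^{-1}=\sum_ih_{ii}(H^{-1})_{ii}.$$
Then $\Phi(H)\ge n$ and $\kappa^S(H)/n\le\Phi(H)\le n\kappa^S(H)$. If $Y\approx_\alpha X$, then $\Phi(Y)\le e^{2\alpha}\Phi(X)$.

A rotation preserves the trace of the product of the pivot blocks of $H$ and $H^{-1}$. Hence
$$\Phi(J^THJ)=\Phi(H)+2h_{pq}(H^{-1})_{pq}.$$
Summed over $p<q$, the last term equals $n-\Phi(H)\le0$. So an exact step with a uniformly random pivot does not increase $\Phi$ in expectation.

Run $M$ steps, ignoring the stopping test. The rounding errors of a step do not depend on later pivots. Let $T$ be the first $j<M$ with $\kappa^S(H_j)>K$, or $T=M$ if there is none. On the event $j<T$, (6) gives
$$\mathbb E\big[\Phi(H_{j+1})\mid\text{first }j\text{ steps}\big]\le e^{2\alpha}\Phi(H_j).$$
Therefore $\mathbb E\,\Phi(H_T)\le e^{2\beta}\Phi(\widetilde H)\le2n\kappa^S(\widetilde H)$.

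If $T<M$, then $\Phi(H_T)>K/n$. By Markov's inequality this has probability at most $\delta$. If $T=M$, part (a) applies to any run that stops within $M$ steps. ∎

## 6. Proof of Theorem 3

We may assume $A\ne0$. By (4),
$$\widetilde A=(\Sigma+E)^T(\Sigma+E)+F,\qquad\|E\|_F^2\le p^2u_\ell^2\|A\|_2,\qquad\|F\|_F\le2pu\|A\|_2.$$
Choose
$$\sigma=200(pu+p^2u_\ell^2)\|A\|_2+\rho/\varepsilon_0,\qquad W=(\Sigma^2+\sigma I)^{1/2}.$$
Then $\|E\|_F^2+\|F\|_F\le\sigma/100$. We have $W^{-1}\widetilde HW^{-1}=I+Z$, where
$$Z=W^{-1}(\Sigma E+E^T\Sigma+E^TE+F)W^{-1}.$$
Since $\|W^{-1}\Sigma\|_2\le1$ and $\|W^{-1}\|_2\le\sigma^{-1/2}$,
$$\|Z\|_F\le\frac{2\|E\|_F}{\sqrt\sigma}+\frac{\|E\|_F^2+\|F\|_F}{\sigma}\le0.21.$$
As $W$ is diagonal, $\widetilde H_S=(I+Z)_S$. Hence $\operatorname{off}(\widetilde H_S)\le0.21/0.79<1/2$.

Also $\rho/\sigma\le\varepsilon_0$, so Theorem 2(b) applies with $\varepsilon\le31\varepsilon_0$. It gives $|\widehat\lambda_k-\lambda_k|\le C\varepsilon_0(\lambda_k+\sigma)$, which is the claimed bound. ∎

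## 7. Proof of Theorem 4

Write $P(v)=I-vv^T/\|v\|^2$.

### Step 1: Strong grading turns rotations into projections

This limiting relation between Jacobi and Gram–Schmidt is known; see [6, 14].

Let $V=[v_1,\dots,v_n]$ be nonsingular. Give its columns distinct integer ranks $r_i$, and call a column of larger rank *heavier*. Put
$$\Gamma=\operatorname{diag}(L^{r_i}),\qquad A_L=\Gamma V^TV\Gamma.$$

Consider an exact Jacobi step on $\Gamma G\Gamma$, where $G$ tends to a positive definite limit as $L\to\infty$. Let $i$ be the heavier pivot index and $l$ the lighter. The formulas of Section 1 give $c\to1$ and
$$J_{il}=-J_{li}=-L^{r_l-r_i}\big(g_{il}/g_{ii}+o(1)\big).$$
The step replaces $G$ by $X^TGX$, where $X=\Gamma J\Gamma^{-1}$. In the limit, $X$ is the identity with the single extra entry $-g_{il}/g_{ii}$ in position $(i,l)$.

By induction, after any fixed sequence of pivots, the iterate $B$ obtained from $A_L$ satisfies
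$$\Gamma^{-1}B\Gamma^{-1}\to V'^TV'\qquad(L\to\infty).\tag{7}$$
Here $V'$ is obtained from $V$ by the following rule. At each pivot the heavier vector $v_i$ is unchanged, and the lighter vector $v_l$ becomes $P(v_i)v_l$.

### Step 2: The construction

Let $f_0,\dots,f_m,f'_1,\dots,f'_m,f''_1,\dots,f''_m$ be an orthonormal basis of $\mathbb R^n$. Define unit vectors
$$e_0=f_0,\qquad e_l=(e_{l-1}+f_l)/\sqrt2.$$
For $0\le i\le m$ and $1\le l\le m$ put
$$x_i=f_i,\qquad h_l=-e_{l-1}+3f_l+\tfrac1{10}f'_l,\qquad y_l=2e_{l-1}-f_l+\tfrac1{10}f''_l.$$
The columns of $V$, in order, are
$$x_0,x_1,\dots,x_m,\ h_1,y_1,\dots,h_m,y_m.$$
From lightest to heaviest they are ranked
$$x_0,\ y_1,x_1,\ y_2,x_2,\ \dots,\ y_m,x_m,\ h_1,\dots,h_m.$$

We first bound the initial condition number. Let $E=[e_0,\dots,e_{m-1}]$ and $F=[f_1,\dots,f_m]$, written in the coordinates $f_0,\dots,f_m$. The entries of $E^TE$ are $2^{-|i-l|/2}$, and its row sums are below 6. So $\|E\|_2<2.5$. Up to a permutation of columns,
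$$V=\begin{bmatrix}I&W\\0&I/10\end{bmatrix},\qquad W=[\,-E+3F,\ \ 2E-F\,],\qquad\|W\|_2\le\sqrt{5.5^2+6^2}<8.2.$$
Thus $\|V\|_2<9.2$ and $\|V^{-1}\|_2<92$. The diagonal entries of $V^TV$ lie in $[1,10.01]$. For every $L$, therefore,
$$\kappa^S(A_L)=\kappa^S(V^TV)\le10.01\,(9.2\cdot92)^2<10^7.$$

### Step 3: The first $m+1$ rows of the sweep

Put $d_0=f_0$, and for $l\ge1$ put
$$d_l=P(h_l)f_l,\qquad y_l'=P(d_l)y_l,\qquad T_l=P(y_l)P(h_l).$$
Let $\mathcal S_l$ be the span of the basis vectors with subscripts at most $l$. It contains $h_l$, $y_l$, $d_l$ and $y'_l$.

By induction on $i$, the row of pivots belonging to $x_i$ acts as follows.

1. The vector $x_i=f_i$ meets $x_{i+1},\dots,x_m$. These are still equal to $f_{i+1},\dots,f_m$, so nothing changes.
2. For $l<i$ it meets $h_l$ and $y'_l$. These lie in $\mathcal S_{i-1}$ and are orthogonal to $f_i$, so nothing changes.
3. If $i\ge1$, it meets the heavier $h_i$ and becomes $d_i$. It then meets the lighter $y_i$, which becomes $y'_i$.
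4. For each $l>i$ it meets $h_l$ and $y_l$. Both are heavier and still unchanged, so it is multiplied by $T_l$.

After these rows, the columns of $V'$ are the vectors
$$x_i'=T_m\cdots T_{i+1}d_i,\qquad h_l,\qquad y_l'.$$

### Step 4: The new basis is ill conditioned

We expand the unit vector $f_0$ in the new basis. Let $z_0=f_0$, and for $l\ge1$ define
$$\xi_l=\frac{\langle z_{l-1},h_l\rangle}{\|h_l\|^2},\qquad\beta_l=\frac{\langle P(h_l)z_{l-1},y_l\rangle}{\|y_l\|^2},\qquad z_l=P(h_l)z_{l-1}-\beta_ly_l'.$$
Then $z_l\in\mathcal S_l$ and $z_{l-1}=z_l+\xi_lh_l+\beta_ly'_l$. Also
$$z_l=T_lz_{l-1}+\beta_l(y_l-y'_l),$$
and $y_l-y_l'$ is a multiple of $d_l$. By induction, $z_m\in\operatorname{span}(x'_0,\dots,x'_m)$. The identity
$$f_0=z_m+\sum_{l=1}^m(\xi_lh_l+\beta_ly'_l)$$
therefore shows that the coefficient of $h_m$ in $f_0$ is $\xi_m$.

To find $\xi_m$, note that the part of $z_{l-1}$ orthogonal to $e_{l-1}$ is also orthogonal to $h_l$, $y_l$ and $e_l$. Hence
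$$\langle z_l,e_l\rangle=\mu\,\langle z_{l-1},e_{l-1}\rangle,$$
where $\mu$ is the value of $\langle z_l,e_l\rangle$ obtained by putting $e_{l-1}$ in place of $z_{l-1}$.

In the orthonormal coordinates $(e_{l-1},f_l,f'_l,f''_l)$,
$$h_l=(-1,\,3,\,0.1,\,0),\qquad y_l=(2,\,-1,\,0,\,0.1),\qquad d_l=\frac{(3,\,1.01,\,-0.3,\,0)}{10.01},$$
$$P(h_l)e_{l-1}=\frac{(9.01,\,3,\,0.1,\,0)}{10.01},\qquad y'_l=y_l-\frac{4.99}{10.1101}(3,\,1.01,\,-0.3,\,0).$$
All these decimals are exact. Adding the first two coordinates of $z_l$ gives, independently of $l$,
$$\sqrt2\,\mu=\frac{12.01}{10.01}+\frac{15.02}{10.01\cdot5.01}\left(\frac{4.99\cdot4.01}{10.1101}-1\right)>1.199+0.299\cdot0.979>1.49.$$
So $\mu^2>1.1$, and $\xi_m=-\mu^{m-1}/10.01$.

The vector $h_m$ is column $j=n-1$ of $V'$, and $\xi_m=(V'^{-1}f_0)_j$. With $G'=V'^TV'$, Cauchy–Schwarz gives $\xi_m^2\le(G'^{-1})_{jj}$. Since $g'_{jj}=10.01$,
$$g'_{jj}(G'^{-1})_{jj}\ge\frac{\mu^{2m-2}}{10.01}>\frac{1.1^m}{12}.$$

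The left side is invariant under diagonal scaling. By (7), for large $L$ the corresponding Jacobi iterate $B$ satisfies
$$\phi:=b_{jj}(B^{-1})_{jj}>1.1^m/12.\tag{8}$$
For large $L$, the two diagonal entries at each of these finitely many pivots are distinct. So the steps depend continuously on the matrix, and we may replace $A_L$ by a nearby dyadic matrix $A$ while keeping both (8) and $\kappa^S(A)<10^7$.

Since $\kappa^S(B)\ge(B_S^{-1})_{jj}=\phi$, part (a) follows.

### Step 5: One rounding error suffices

The last pivot in Step 3 is $(x_m,y_m)$. It does not involve the index $j$, so it changes neither $b_{jj}$ nor $(B^{-1})_{jj}$. Thus (8) already holds after the preceding pivot $(x_m,h_m)$.

The stopping test is not met up to this point if $\mathrm{tol}$ is small. Indeed, the $(h_1,y_1)$ entry stays nonzero, because $\langle h_1,y_1\rangle=\langle h_1,y_1'\rangle=-5$.

Take $Q=I$, and take $u$ so small that $A$ is representable and $u\phi\le1$. Let every operation be exact, except that the addition forming $b_{jj}$ at the pivot $(x_m,h_m)$ has relative error $+u$. This keeps the matrix positive definite and multiplies its determinant by $1+u\phi$.

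The remaining exact steps preserve the determinant. The run terminates because the row-cyclic method converges [15]. Hadamard's inequality, applied to the last iterate, gives
$$\prod_k\widehat\lambda_k\ge(1+u\phi)\prod_k\lambda_k.$$
Hence for some $k$,
$$\widehat\lambda_k/\lambda_k\ge(1+u\phi)^{1/n}\ge1+\frac{u\phi}{2n}.$$
Together with (8), this proves (b). ∎

## 8. Scope

As in [2], the upper bounds are stated in terms of the number of steps $M$, which is at most $n^2/2$ per sweep. We do not bound the number of cyclic sweeps.

Theorem 4 is a worst-case result for strongly graded matrices with unsorted diagonal, so it is consistent with the small growth seen in experiments. Part (b) concerns the rounding errors permitted by the standard model. It makes no claim about a particular round-to-nearest run.

Imposing the preconditioner property (2) does not exclude these examples, since $\operatorname{off}(A_L)/\|A_L\|_2\to0$ as $L\to\infty$.
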